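# Which 2-Segal spaces come from exact categories?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the Waldhausen constructions of exact categories and exact ∞-categories among all simplicial spaces. They are the reduced 2-Segal spaces that have direct sums and in which every line has three points. The exact category, with all its morphisms, is recovered from the simplicial space. We then compute the sum-preserving maps between Waldhausen constructions: they are families of exact functors parametrized by the delooping of algebraic K-theory. Finally, we prove the Gálvez–Kock–Tonks conjecture on the universal 2-Segal space.

## 1. Introduction

Let $\mathcal E$ be an exact category or, more generally, an exact ∞-category [Bar]. Its Waldhausen construction $S_\bullet\mathcal E$ is the simplicial space whose $n$-simplices are the flags $A_1\rightarrowtail\dots\rightarrowtail A_n$ with their subquotients. Only isomorphisms between flags are retained. It is a 2-Segal space [DK, GKT1], and it determines the Hall algebra and the K-theory $K(\mathcal E)=\Omega|S_\bullet\mathcal E|$.

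Bergner, Osorno, Ozornova, Rovelli and Scheimbauer [BOORS1] asked whether this source of 2-Segal spaces is exhaustive. They proved that it is, once exact categories are replaced by augmented stable double Segal spaces. Kock and Mikhail [KM] proved a relative version. Bergner, Shapiro and Zakharevich [BSZ] recognized CGW categories among these double Segal spaces.

These generalized inputs axiomatize only admissible monomorphisms and epimorphisms. The question for actual exact categories is different, because $S_\bullet\mathcal E$ does not visibly contain general morphisms, their sums or their composites. To my knowledge it was not known which 2-Segal spaces come from exact categories, or even from abelian ones, nor whether $S_\bullet\mathcal E$ determines $\mathcal E$. (For stable ∞-categories the last point is immediate, since every map is admissible.) We answer both questions.

### Statements

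Let $X$ be a 2-Segal space that is *reduced*, meaning $X_0\simeq *$. Call the points of $X_1$ *objects*, and write $0$ for the degenerate edge. Write $x\in X_2$ as an *exact sequence*
$$x_{01}\rightarrowtail x_{02}\twoheadrightarrow x_{12}.$$
We also regard $x$ as an *inflation* $x_{01}\rightarrowtail x_{02}$, as a *deflation* $x_{02}\twoheadrightarrow x_{12}$, or as a *subobject* of $x_{02}$ with quotient $x_{12}$.

Let $\operatorname{Ext}(B,T)$ be the fibre of $(d_2,d_0)\colon X_2\to X_1\times X_1$ over $(T,B)$. It is the space of sequences $\xi=(T\rightarrowtail D_\xi\twoheadrightarrow B)$. The 2-Segal condition lets us restrict $\xi$ along inflations into $B$ and push it forward along deflations out of $T$.

A map from $\square=\Delta^1\times\Delta^1$ to $X$ is an object $V$ with two subobjects $A,A'$. Call the pair **complementary** if, for every object $S$, the maps
$$\operatorname{Ext}(V,S)\to\operatorname{Ext}(A,S)\times\operatorname{Ext}(A',S),\qquad \operatorname{Ext}(S,V)\to\operatorname{Ext}(S,V/A)\times\operatorname{Ext}(S,V/A')$$
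are equivalences. This notion depends only on the simplicial space $X$. Consider two axioms.

* **(S) Direct sums.** There is a simplicial map $\oplus\colon X\times X\to X$, equivalent to the identity on $X\times0$ and on $0\times X$, such that the induced map $X_1\times X_1\to\operatorname{Map}(\square,X)$ is an equivalence onto the subspace of complementary pairs.
* **(T) Three points on a line.** Every object occurs as one of three pairwise complementary subobjects of some object.

No associativity, commutativity or completeness is assumed.

**Theorem A.** *A simplicial space is equivalent to $S_\bullet\mathcal E$ for an exact ∞-category $\mathcal E$ if and only if it is a reduced 2-Segal space satisfying* (S) *and* (T). *The exact ∞-category $\mathcal E$ is then unique up to equivalence.*

Corollary 6.3 singles out Quillen exact categories, stable ∞-categories and abelian categories.

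Write $\operatorname{Map}^\oplus$ for the space of simplicial maps that preserve complementary pairs. It contains all equivalences.

**Theorem B.** *For exact ∞-categories $\mathcal E,\mathcal E'$ there is an equivalence*
$$\operatorname{Map}\big(|S_\bullet\mathcal E|,\ \operatorname{Fun}^{\rm ex}(\mathcal E,\mathcal E')^\simeq\big)\ \xrightarrow{\ \simeq\ }\ \operatorname{Map}^\oplus(S_\bullet\mathcal E,S_\bullet\mathcal E').$$
*It sends a family of exact functors to the composite $S_\bullet\mathcal E\to|S_\bullet\mathcal E|\times S_\bullet\mathcal E\to S_\bullet\mathcal E'$. In particular, as spaces,*
$$\operatorname{Aut}(S_\bullet\mathcal E)\simeq\operatorname{Map}\big(|S_\bullet\mathcal E|,\operatorname{Aut}(\mathcal E)\big).$$

So K-theory measures exactly how far $S_\bullet$ is from being fully faithful onto sum-preserving maps. For finite-dimensional vector spaces over a field $k$, the extra automorphisms are indexed by $\operatorname{Hom}(K_0,k^\times)=k^\times$.

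For a general 2-Segal space, the geometry of subobjects is recorded by a classifying map to the 2-Segal space $U$ of all intervals, constructed by Gálvez-Carrillo, Kock and Tonks [GKT3]. They conjectured that $U$ is universal, and proved that the mapping space below is connected. Forero [For] proved the conjecture in the locally discrete, 1-truncated case. We prove it in general. The terminology is recalled in §7, which is independent of §§2–6.

**Theorem C.** *For every complete 2-Segal space $X$, the space of culf maps $X\to U$ is contractible.*

Theorems A and B are modelled on the coordinatization theorem and the fundamental theorem of projective geometry (Veblen–Young, von Neumann). The idea of recovering morphisms from transformations of Ext functors goes back to Hilton and Rees [HR], and the formula $\Omega\operatorname{Ext}=\operatorname{Hom}$ to Retakh [Ret]. The main new step is a Yoneda lemma proved from the axioms alone (§4). Non-additive proto-exact categories are not treated.

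## 2. Preliminaries

We work ∞-categorically. All spaces and exact ∞-categories are small, except for $U$. Constructions made from fibres and pullbacks are understood in families over their parameter spaces.

For a simplicial set or poset $Q$, put $X(Q)=\operatorname{Map}(Q,X)$. The letters $I,J,K$ denote nonempty finite linear orders, $*$ denotes the join, and $K^\triangleright=K*\{\infty\}$. Every 2-Segal space is unital [FGKPW].

Let $X$ be a reduced 2-Segal space. If $Q$ is a finite poset with least element $\bot$ and greatest element $\top$, then
$$X(Q*J)\simeq X(Q)\times_{X_1}X([1]*J),\tag{2.1}$$
where $[1]\to Q$ is the long edge $\bot\le\top$. For linear $Q$ this is the unital 2-Segal condition. The general case follows by writing $Q$ as the colimit of its chains through $\bot$ and $\top$. Applying the 2-Segal condition once more, we find that the fibre of
$$X(Q*J)\to X(Q)\times X(\top*J)\tag{2.2}$$
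over $(y,z)$ is $\operatorname{Ext}(B,T)$, where $T$ and $B$ are the long edges of $y$ and $z$.

Unitality gives $\operatorname{Ext}(0,T)\simeq *$. The simplicial space $P_K=X(K^\triangleright)$ is a Segal space, whose objects are those of $X$ and whose morphisms are the deflations. We also write $P$ for the associated ∞-category. Forgetting $\infty$ gives a map $P\to X$.

A 3-simplex $x$ determines a *distinguished square*, with inflations $x_{02}\rightarrowtail x_{03}$ and $x_{12}\rightarrowtail x_{13}$ and deflations between them. By the 2-Segal condition, every span or cospan formed by an inflation and a deflation extends uniquely to a distinguished square.

An *exact ∞-category* [Bar] is an additive ∞-category with subcategories of inflations and deflations, both containing the equivalences, such that:

1. $0\to A$ is an inflation and $A\to0$ is a deflation;
2. inflations admit and are stable under pushouts, and deflations admit and are stable under pullbacks;
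3. a square is a pushout of an inflation along a deflation if and only if it is a pullback of a deflation along an inflation.

Exact functors are the additive functors that preserve exact sequences. We use two known theorems.

**The BOORS equivalence** ([BOORS1, Theorem 6.1], [BOORS2]). Sending $X$ to the bisimplicial space $(I,J)\mapsto X(I*J)$, augmented by $X_0$, is an equivalence from 2-Segal spaces to augmented stable double Segal spaces. It sends $S_\bullet\mathcal E$ to the nerve $N\mathcal E$, augmented by the zero objects. Here $N\mathcal E$ consists of the grids $I\times J\to\mathcal E$ of bicartesian squares, with deflations along $I$ and inflations along $J$. So for reduced $X$, a bisimplicial map $X(-*-)\to N\mathcal E$ that sends $0$ to a zero object comes from a map $X\to S_\bullet\mathcal E$.

**The stable hull** [Kle]. Every exact ∞-category $\mathcal E$ is a full, extension-closed subcategory of a stable ∞-category $\mathcal D$, and its exact sequences are the fibre sequences with terms in $\mathcal E$.

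**Proposition 2.1.** *$S_\bullet\mathcal E$ satisfies* (S) *and* (T). *A pair of subobjects is complementary if and only if $A\oplus A'\to V$ is an equivalence in $\mathcal E$.*

*Proof.* We have $\operatorname{Ext}(B,T)\simeq\operatorname{Map}_{\mathcal D}(B,\Sigma T)$, compatibly with restriction and pushforward. So direct sum decompositions are complementary. Conversely, looping the first condition for a complementary pair shows that $V$ is the coproduct of $A$ and $A'$. The exact functor $\oplus$ therefore gives (S). The two summands and the diagonal of $B\oplus B$ give (T). ∎

## 3. The category attached to $X$

In §§3–5, $X$ is a reduced 2-Segal space satisfying (S) and (T). We fix $\oplus$ and its unit equivalences. Simplices $x\in X(I)$ and $t\in X(J)$ give a grid $x\oplus t\in X(I\times J)$ whose rows are $x$ and whose columns are $t$.

The axioms also hold for $X^{\rm op}$, with the arguments of $\oplus$ interchanged. Passing to $X^{\rm op}$ exchanges inflations with deflations, and exchanges the two variables of Ext.

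### Complements

Point $\operatorname{Ext}(B,T)$ by the sequence $T\rightarrowtail B\oplus T\twoheadrightarrow B$. Call a sequence *split* if it lies in the component of this base point. The base points form a section of $X_2\to X_1\times X_1$. So by (S), the space of complements of $T$ in $D_\xi$ is the space of paths from $\xi$ to the base point.

In particular, a loop $f\in\Omega\operatorname{Ext}(B,T)$ gives an automorphism $\alpha_f$ of $B\oplus T$ that fixes the subobject $T$ and the quotient $B$. Let $q\colon B\oplus T\twoheadrightarrow T$ be the other quotient map, and put
$$\Gamma_f=\alpha_f^{-1}(B),\qquad q_f=q\,\alpha_f .$$
Then $q_f$ is the quotient by $\Gamma_f$. The map $f\mapsto\Gamma_f$ is an equivalence from $\Omega\operatorname{Ext}(B,T)$ to the space of complements of $T$.

Write $\square=\{\bot<\tau,\tau'<\top\}$ and $\Lambda=\square\smallsetminus\{\bot\}$. A superscript $c$ means that the restriction to $\square$ is complementary.

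**Lemma 3.1.** *Restriction $X(\square*J)^c\to X(\Lambda*J)$ is an equivalence.*

*Proof.* Both sides lie over $X_1\times X_1\times X(\top*J)$, via the edges $\tau\top$ and $\tau'\top$ and the last simplex. By (S) and (2.2), the map on fibres has the form $\operatorname{Ext}(B,T\oplus T')\to\operatorname{Ext}(B,T)\times\operatorname{Ext}(B,T')$. This is an equivalence by complementarity. ∎

### Ext as a functor

For $x\in X(I*J)$ and $t\in P_K$, put
$$R=I\times K^\triangleright,\qquad \Pi=R*J\ \subset\ (I*J)\times K^\triangleright,$$
where $J$ is embedded as $J\times\{\infty\}$. Let $L\subset\Pi$ be the union of the simplicial subsets $R$ and $(I*J)\times\{\infty\}$. Define
$$W(x,t)=\text{the fibre of } X(\Pi)\to X(L)\text{ over }(x\oplus t)|_L,$$
pointed by $(x\oplus t)|_\Pi$. This is functorial under simplicial operators in $I$, $J$ and $K$. If all three are singletons, then $x$ and $t$ are objects and $W(x,t)=\operatorname{Ext}(x,t)$.

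**Lemma 3.2.** *Restriction to the vertex $(\max I,\max J,\min K)$ induces an equivalence on $W$.*

*Proof.* Let $A$, $C$ and $T$ be the long edges of $x|_I$, $x|_{\max I*J}$ and $t$. By (2.2), the fibres of $X(\Pi)$ and $X(L)$ over $X(R)\times X(\max I*J)$ are $\operatorname{Ext}(C,A\oplus T)$ and $\operatorname{Ext}(C,A)$. Hence $W(x,t)$ is a fibre of the pushforward $\operatorname{Ext}(C,A\oplus T)\to\operatorname{Ext}(C,A)$. Restriction to the given vertex is the pushforward to $\operatorname{Ext}(C,T)$. By complementarity, it is an equivalence on each such fibre. ∎

The functor $\max\colon\Delta_{/I}\to I$ has the fully faithful right adjoint $i\mapsto I_{\le i}$, and the unit maps preserve greatest elements. The analogous statement holds for $\min\colon\Delta_{/K}\to K^{\rm op}$. By Lemma 3.2, the functor on $(\Delta_{/I}\times\Delta_{/J}\times\Delta_{/K})^{\rm op}$ defined by $W$ and $(x,t)$ therefore factors uniquely through $I^{\rm op}\times J^{\rm op}\times K$. By uniqueness, these factorizations are natural. Letting $t$ vary gives a bisimplicial map
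$$X(I*J)\to\operatorname{Map}\big((I\times J)^{\rm op},\operatorname{Fun}(P,\mathcal S_*)\big),\tag{3.1}$$
where $\mathcal S_*$ is the ∞-category of pointed spaces. It sends an object $B$ to $F_B=\operatorname{Ext}(B,-)$, on which $P$ acts by pushforward. It sends inflations to restriction maps.

**Lemma 3.3.** *The map* (3.1) *sends distinguished squares to pullbacks.*

*Proof.* Take $I=[1]$, $J=\{j<j'\}$ and $K$ a singleton. Then $R=\square$, and we label it so that $x$ is the simplex $\tau\top jj'$. The square in question is the fibre of a map between the two squares
$$\begin{matrix}X(\square*J)&\to&X(\square*j)\\ \downarrow&&\downarrow\\ X(\bot\tau jj')&\to&X(\bot\tau j)\end{matrix}\qquad\qquad\begin{matrix}X(\square\cup\tau\top jj')&\to&X(\square\cup\tau\top j)\\ \downarrow&&\downarrow\\ X(\bot\tau\cup\tau jj')&\to&X(\bot\tau\cup\tau j).\end{matrix}$$
By (2.1), both rows on the left are base changes of $X(\bot jj')\to X(\bot j)$, and both rows on the right are base changes of $X(\tau jj')\to X(\tau j)$. So both squares are cartesian. ∎

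**Definition.** Put $H_B=\Omega F_B$. Let $\mathcal C$ be the opposite of the full subcategory of $\operatorname{Fun}(P,\mathcal S_*)$ spanned by the functors $H_B$. We write $B$ also for the corresponding object of $\mathcal C$, so that
$$\operatorname{Map}_{\mathcal C}(A,B)=\operatorname{Map}(H_B,H_A).$$

Looping (3.1) gives a bisimplicial map
$$\Phi\colon X(I*J)\to\operatorname{Map}(I\times J,\mathcal C).$$
Passing to limits over chains, we may replace $I$ and $J$ here by posets. The object $0$ is a zero object of $\mathcal C$. By Lemma 3.3, $\Phi$ sends distinguished squares to pushouts, and hence exact sequences to cofibre sequences. It sends complementary pairs to coproduct diagrams.

## 4. A Yoneda lemma

Call $G\colon P\to\mathcal S_*$ *sum-preserving* if $G(V)\to G(V/A)\times G(V/A')$ is an equivalence for every complementary pair. The functors $F_S$ and $H_S$ are sum-preserving.

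Let $G$ be sum-preserving and let $u\in G(B)$. Let $M_u(T)$ be the space of sequences $\xi\in\operatorname{Ext}(B,T)$ together with a lift of $u$ along $G(D_\xi)\to G(B)$. The map $G(q)$ identifies its fibre over the base point with $G(T)$. We get a fibre sequence $G\to M_u\to F_B$, with connecting map
$$\theta(u)\colon H_B\to G,\qquad\theta(u)(f)=G(q_f)(u,0).\tag{4.1}$$
Here $(u,0)$ is a point of $G(B)\times G(T)\simeq G(B\oplus T)$.

We need $\theta$ to be coherently natural in both $B$ and $T$, so we perform the construction on $W$. Take $J=\{j\}$, so that $x\in P_I$. A point $w\in W(x,t)$ is in particular a functor $w\colon R\to P$ extending $x$. It gives a map $\lim_RGw\to\lim_IGx$. When $w$ is the base point, the full grid $x\oplus t$ gives an equivalence
$$\lim\nolimits_RGw\simeq\lim\nolimits_IGx\times\lim\nolimits_KGt .$$
So the connecting maps are defined as before, and give maps
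$$\lim\nolimits_IGx\times\Omega W(x,t)\to\lim\nolimits_KGt .$$
These are pointed in the second variable, and natural in $x$, $t$ and $G$. Letting $t$ vary, we get a compatible family of maps $G(x_{\min I})\to\operatorname{Map}(H_{x_{\max I}},G)$, indexed by the simplices $x$ of $P$. By the end formula for natural transformations [Hau], such a family is a map of functors on $P$,
$$\theta\colon G\to\operatorname{Map}(H_{(-)},G).$$
It is natural in $G$, and $P$ acts on the target through $\Phi$.

Now fix an object $B$. By (T) and (S), there are an object $A$ and a loop $\iota\in H_A(B)$ such that the subobject $\Gamma=\Gamma_\iota$ of $V=A\oplus B$ is complementary to $A$.

**Lemma 4.1.** *For $G=H_A$ and $u=\iota$, the space $M_\iota(T)$ is contractible for every $T$.*

*Proof.* Let $Z$ be the space of 3-simplices with $x_{01}=T$, $x_{12}=B$ and $x_{23}=A$. It maps to $\operatorname{Ext}(B,T)\times\operatorname{Ext}(A,B)$ by $(x_{012},x_{123})$. The 2-Segal condition describes this map in two ways.

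* The fibre of $Z$ over $\xi\in\operatorname{Ext}(B,T)$ is $\operatorname{Ext}(A,D_\xi)$. It maps to $\operatorname{Ext}(A,B)$ by pushforward.
* The fibre of $Z$ over $\eta\in\operatorname{Ext}(A,B)$ is $\operatorname{Ext}(D_\eta,T)$. It maps to $\operatorname{Ext}(B,T)$ by restriction.

In particular, the fibre over the base point of $\operatorname{Ext}(A,B)$ is $\operatorname{Ext}(V,T)$. Write $r_A,r_B,r_\Gamma$ for its three restriction maps.

The base points of the spaces $\operatorname{Ext}(A,D_\xi)$ form a section $s$ of $r_B$. Explicitly, $s(\xi)$ is the chain $00<01<02<12$ in the grid $A\oplus\xi\in X([1]\times[2])$. The same grid shows that $r_As(\xi)$ is the chain $00<01<11$, which is the base point of $\operatorname{Ext}(A,T)$. Since $(r_B,r_A)$ is an equivalence, $s$ identifies $\operatorname{Ext}(B,T)$ with the fibre of $r_A$. Likewise $r_A$ identifies each fibre of $r_B$ with $\operatorname{Ext}(A,T)$.

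Transport along $\iota$ is a self-equivalence $\mu$ of $\operatorname{Ext}(V,T)$ over $\operatorname{Ext}(B,T)$. It is transport of structure along $\alpha_\iota$. So $r_A\mu\simeq r_\Gamma$, once $\Gamma$ is identified with $A$ by $\alpha_\iota$.

A lift of $\iota$ to $H_A(D_\xi)$ is a path from $\mu s(\xi)$ to $s(\xi)$ in the fibre of $r_B$. Equivalently, it is a path from $r_\Gamma s(\xi)$ to the base point. Hence $M_\iota(T)$ is a fibre of $(r_A,r_\Gamma)$. This map is an equivalence, because $A$ and $\Gamma$ are complementary. ∎

**Proposition 4.2.** *For every sum-preserving $G$, the map $\theta$ is an equivalence. In particular,*
$$\operatorname{Map}_{\mathcal C}(S,B)\simeq\Omega\operatorname{Ext}(S,B),$$
*naturally in $S\in\mathcal C^{\rm op}$ and $B\in P$.*

*Proof.* With $A$ and $\iota$ as above, consider
$$G(A)\xrightarrow{\ \theta\ }\operatorname{Map}(H_A,G)\xrightarrow{\ \mathrm{ev}_\iota\ }G(B)\xrightarrow{\ \theta\ }\operatorname{Map}(H_B,G).$$
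The composite of the first two maps is $u\mapsto G(q_\iota)(u,0)$. The map $u\mapsto(u,0)$ identifies $G(A)$ with the fibre of $G(q)$. The map $(G(q),G(q_\iota))$ is an equivalence, since $A$ and $\Gamma$ are complementary. So this composite is an equivalence.

By naturality in $G$, the composite of the last two maps is precomposition with $\theta(\iota)\colon H_B\to H_A$. By Lemma 4.1, $\theta(\iota)$ is an equivalence. It follows that all three maps are equivalences. ∎

## 5. Existence in Theorem A

**Lemma 5.1.** *The ∞-category $\mathcal C$ is additive. Subobjects $A,A'$ of $V$ are complementary if and only if they exhibit $V$ as a coproduct in $\mathcal C$.*

*Proof.* Let $A,A'$ be complementary. Then $V$ is their coproduct. By Proposition 4.2, it is also the product of $V/A'$ and $V/A$. As these quotients are cofibres, the maps $A\to V/A'$ and $A'\to V/A$ are equivalences, and the other two composites are null. So $\mathcal C$ is semiadditive.

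The set $\pi_0\operatorname{Map}_{\mathcal C}(S,B)=\pi_1\operatorname{Map}(H_B,F_S)$ is a group, naturally in $B\in\mathcal C$. By the Eckmann–Hilton argument, this group law is the semiadditive sum. So $\mathcal C$ is additive.

Now suppose that $V\to V/A\times V/A'$ is an equivalence in $\mathcal C$. By Proposition 4.2, $F_S$ extends to the functor $\operatorname{Map}(H_{(-)},F_S)$ on $\mathcal C$. This extension preserves binary products, because each is represented by a sum. Hence the second complementarity condition holds. In other words, that condition holds as soon as it holds after looping, for all $S$. Applying this to $X^{\rm op}$ gives the same statement for the first condition.

If $V$ is the coproduct of $A$ and $A'$, then it is also the product of the cofibres. So both conditions hold after looping, and the pair is complementary. ∎

**Lemma 5.2.** *Let $\xi=(T\rightarrowtail D\twoheadrightarrow B)$ be an exact sequence of $X$.*

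(a) *If $D\to B$ has a section in $\mathcal C$, then $\xi$ is split.*

(b) *Sending $\Gamma$ to $D\to D/\Gamma$ is an equivalence from the space of complements of $T$ to the space of maps $p\colon D\to D''$ in $\mathcal C$, with $D''$ varying, for which $p|_T$ is invertible.*

*Proof.* (a) Choose $A$ and $\iota$ for $B$ as in §4. By Proposition 4.2, the section lifts $\iota$ to $H_A(D)$. So $\xi$ lies in the image of $M_\iota(T)$. This space is connected, and its image contains the base point.

(b) If such a $p$ exists, the cofibre sequence $T\to D\to B$ splits in $\mathcal C$. So by (a), both spaces are empty unless $\xi$ is split. We may assume that $\xi$ is the base point.

Let $\sigma=(1,0)\colon B\to B\times T\simeq D$. The target space is equivalent to $\operatorname{Map}_{\mathcal C}(B,T)$ via $p\mapsto(p|_T)^{-1}p\sigma$. The source is $H_B(T)$, and the map is $f\mapsto q_f$. The restriction $q_f|_T=q|_T$ is independent of $f$. Formula (4.1), with $G=H_B$ and $u=\theta^{-1}(\mathrm{id})$, gives
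$$q_f\,\sigma\simeq\theta(f),\tag{5.1}$$
naturally in $f$. Since $\theta$ is an equivalence, (b) follows. ∎

**Lemma 5.3.** *The map $\Phi\colon X_1\to\mathcal C^\simeq$ is an equivalence.*

*Proof.* It is essentially surjective. It remains to show that $\Phi\colon\operatorname{Path}_{X_1}(B,T)\to\operatorname{Iso}_{\mathcal C}(B,T)$ is an equivalence.

For a complementary pair $(A,\Gamma)$ in $V$, axiom (S) gives a path $A\simeq V/\Gamma$ in $X_1$. Its image in $\mathcal C$ differs from the composite $A\to V\to V/\Gamma$ by an automorphism $\gamma(A,\Gamma)$ of $A$. By (S) again, $\gamma$ depends only on the point $(A,\Gamma)\in X_1\times X_1$.

Use $\theta$ to regard $\operatorname{Iso}_{\mathcal C}(B,T)$ as a subspace of $H_B(T)$. For $f$ in this subspace, (5.1) and Lemma 5.1 show that the subobject $\Gamma_f$ of $V=B\oplus T$ is complementary to $B$ as well as to $T$. We obtain a path
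$$\rho(f)\colon\ B\simeq V/\Gamma_f\simeq T\quad\text{in }X_1 .$$
The object $\Gamma_f$ is identified with $B$ by $\alpha_f$, naturally in $f$. So $\gamma(B,\Gamma_f)$ and $\gamma(T,\Gamma_f)$ are independent of $f$. By (5.1), $\Phi\rho(f)$ is $f$ composed on both sides with fixed automorphisms. Hence $\Phi\rho$ is an equivalence.

As $T$ varies, $\rho\Phi$ is a fibrewise self-map of the path fibration of $X_1$ based at $B$. The total space is contractible, so $\rho\Phi$ is an equivalence too. Thus $\Phi$ is an equivalence. ∎

**Lemma 5.4.** *$\Phi$ sends distinguished squares to pullbacks.*

*Proof.* For $x\in X_3$, paste the exact sequence $x_{123}$ below the distinguished square. The composite rectangle is the exact sequence $x_{023}$. So it suffices to show that exact sequences become fibre sequences. This holds for split sequences by Lemma 5.1.

Let $\xi=(T\rightarrowtail D\twoheadrightarrow B)$, and let $T'\rightarrowtail D'\twoheadrightarrow B$ be a second copy of $\xi$. By Lemma 3.1 they extend to a point $w\in X(\square*j)^c$. This is a square $w\colon\square\to P$ with vertices $\tilde D,D',D,B$. It contains exact sequences
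$$T\rightarrowtail\tilde D\twoheadrightarrow D',\qquad T\oplus T'\rightarrowtail\tilde D\twoheadrightarrow B .$$

For $Q=\square$ or $\Lambda$, the limit $\lim_QF_Sw$ is the fibre of $X(Q*\{j<j'\})\to X(Q*j)\times X(jj')$ over $(w,S)$. Indeed, for chains in $Q$ this is the definition of $F_S$, and we pass to the limit over chains. By Lemma 3.1 the two fibres agree. So $F_S$, and hence $H_S$, sends $w$ to a pullback. By Proposition 4.2, $\tilde D\simeq D\times_BD'$ in $\mathcal C$.

The diagonal is now a section of $\tilde D\to D'$. By Lemma 5.2(a), the sequence $T\rightarrowtail\tilde D\twoheadrightarrow D'$ is split.

Pull $w$ back along $\square*\{\top<j\}\to\square*j$ and apply $\Phi$. This gives a map of pullback squares
$$(T\oplus T',\,T',\,T,\,0)\to(\tilde D,\,D',\,D,\,B).$$
Take fibres in pointed presheaves on $\mathcal C$. The comparison map $T\to\operatorname{fib}(D\to B)$ is then equivalent to the second map in
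$$T\to\operatorname{fib}(T\oplus T'\to T')\to\operatorname{fib}(\tilde D\to D').$$
The first map and the composite are the comparison maps of two split sequences, both faces of the flag $T\rightarrowtail T\oplus T'\rightarrowtail\tilde D$. They are equivalences, so the second map is too. ∎

Call an arrow of $\mathcal C$ an inflation or a deflation if it is equivalent to the image of one in $X$.

**Lemma 5.5.** *These classes make $\mathcal C$ an exact ∞-category.*

*Proof.* By Lemma 5.3, equivalences in $\mathcal C$ lift to paths in $X_1$. So both classes contain the equivalences and are closed under composition, and mixed spans and cospans lift to $X$. Axiom 1 comes from degenerate 2-simplices. Every mixed span or cospan extends to a distinguished square, which is bicartesian. This gives axiom 3.

For axiom 2, note that every map $A\to T$ in an additive ∞-category is the inclusion $A\to A\oplus T$, followed by an automorphism, followed by the projection to $T$. The projection is a deflation, so pushouts of inflations along it exist and are inflations.

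For an inflation $\xi\colon A\rightarrowtail B$, the grid $\xi\oplus T$ gives a diagram of inflations with rows $0\to A\to B$ and $T\to A\oplus T\to B\oplus T$. Its left square and outer rectangle are coproduct squares. So its right square is a pushout, which handles the inclusion.

Dually, pullbacks of deflations along inclusions are distinguished squares, and pullbacks along projections are read from the deflations in the same grid. ∎

**Proof of Theorem A, apart from uniqueness.** Necessity is Proposition 2.1. For sufficiency, observe that $\Phi$ lands in $N\mathcal C$. By the BOORS equivalence, it comes from a map
$$\varphi\colon X\to X'=S_\bullet\mathcal C .$$
The map $\varphi_1$ is an equivalence, and $\varphi_2$ is surjective on components. Since both sides are 2-Segal, it suffices to show that the fibre $Y$ of $\varphi_2$ over any $\xi'\in X'_2$ is contractible.

Consider the square
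$$\begin{matrix}X(\square)^c&\to&X'(\square)^c\\ \downarrow&&\downarrow\\ X_2&\to&X'_2,\end{matrix}$$
whose vertical maps forget one subobject. It is cartesian by Lemma 5.2(b) and Proposition 2.1. Its top map is an equivalence by (S) and Lemma 5.3. So $Y$ is contractible when $\xi'$ is split.

For general $\xi'=(T\rightarrowtail D\twoheadrightarrow B)$, let $w\in X'(\square*j)^c$ correspond to $(\xi',\xi')$ under Lemma 3.1. By that lemma, the fibre of $X(\square*j)^c\to X'(\square*j)^c$ over $w$ is $Y\times Y$. On the other hand, (2.1) and the 2-Segal condition give
$$X(\square*j)^c\simeq X(\square)^c\times_{X(\bot\tau\top)}\big(X(\bot\tau j)\times_{X_1}X(\tau\top j)\big),$$
and likewise for $X'$. The triangles $\bot\tau\top$ and $\bot\tau j$ of $w$ are split, the latter being $T\rightarrowtail D\times_BD\twoheadrightarrow D$. So in this description only the triangle $\tau\top j$ contributes to the fibre over $w$.

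Hence one projection $Y\times Y\to Y$ is an equivalence. Since $Y$ is nonempty, it is contractible. ∎

**Remark.** Axiom (T) does not follow from (S). Take finitely generated free $\mathbb Z_p$-modules equipped with an unordered basis of the reduction mod $p$. Take the flags of summands whose reductions are spanned by subsets of that basis. This is a pullback of three 2-Segal spaces, and $\operatorname{Ext}(B,T)$ is the classifying space of $p\operatorname{Hom}(B,T)$. So the complementary pairs are the direct sum decompositions, and (S) holds. But three nonempty subsets of a basis cannot be pairwise complementary.

## 6. Maps between Waldhausen constructions

Let $X=S_\bullet\mathcal E$ and $X'=S_\bullet\mathcal E'$. Now $P$ is the subcategory of deflations, with inclusion $e\colon P\to\mathcal E$, and similarly $P'\subset\mathcal E'$. For $B\in\mathcal E$, let $\kappa_B\colon P_{/B}\to\mathcal E$ send a deflation to its kernel. Thus $\kappa_0=e$.

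**Lemma 6.1.** *Precomposition with $\kappa_B$ embeds the additive functors $\mathcal E\to\mathcal E'$ fully faithfully in $\operatorname{Fun}(P_{/B},\mathcal E')$. For $B=0$, its image consists of the sum-preserving functors.*

*Proof.* Embed $\mathcal E'$ in $\operatorname{Fun}(\mathcal E'^{\rm op},\mathcal S_*)$. It then suffices to prove the statement for product-preserving functors $\mathcal E\to\mathcal S_*$. Put $y_A=\operatorname{Map}_{\mathcal E}(A,-)$.

For $u=\mathrm{id}_A\in y_A(A)$, the space $M_u(T)$ consists of extensions of $A$ by $T$ with a section, and is contractible. So $\theta(u)\colon H_A\to e^*y_A$ is an equivalence. By Proposition 4.2, evaluation at the identity is then an equivalence
$$\operatorname{Map}(e^*y_A,G)\simeq G(A)\tag{6.1}$$
for every sum-preserving $G\colon P\to\mathcal S_*$. The left side is a functor of $A\in\mathcal E$ extending $G$. It preserves products because $G$ is sum-preserving. This proves the statement about the image.

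Now let $G\colon\mathcal E\to\mathcal S_*$ preserve products, so that it takes values in grouplike $E_\infty$-spaces. The two projections $T\oplus T\to T$ and their sum are natural transformations of endofunctors of $P$. For each of them, the composite
$$\lim_{T\in P}G(T)\to\lim_{T\in P}G(T\oplus T)\to\lim_{T\in P}G(T)$$
is the identity. So $\mathrm{id}=\mathrm{id}+\mathrm{id}$ on this limit, which is therefore contractible.

Consequently (6.1) also holds for unpointed transformations, whose spaces we denote by $\operatorname{Nat}$. Every functor $N$ from $\mathcal E$ to spaces is a colimit of functors $y_A$. Hence
$$\operatorname{Nat}_{\mathcal E}(N,G)\simeq\operatorname{Nat}_P(e^*N,e^*G).\tag{6.2}$$

The kernel functor $P_{/B}\to P$ is the left fibration classified by $e^*N$, where $N=\operatorname{Map}_{\mathcal D}(B,\Sigma-)$. Let $G'$ be another product-preserving functor. By (6.2), the space of pointed transformations $\kappa_B^*G'\to\kappa_B^*G$ is the fibre of
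$$\operatorname{Nat}_{\mathcal E}(G'\times N,G)\to\operatorname{Nat}_{\mathcal E}(N,G).$$
The product-preserving functors form an additive ∞-category, in which $G'\times N$ is a coproduct. So this fibre is $\operatorname{Nat}_{\mathcal E}(G',G)$. ∎

**Lemma 6.2.** *Let $Q$ be an ∞-category with a terminal object $1$, regarded as a complete Segal space. Composition with $P'\to X'$ identifies the space of functors $Q\to P'$ sending $1$ to a zero object with $\operatorname{Map}(Q,X')$.*

*Proof.* For $Q=[n]$ this is unitality. In general, $Q$ is the colimit of its simplices with last vertex $1$, along the maps that preserve the last vertex. Indeed, in degree $m$ this colimit is the space of $(m+1)$-simplices ending in $1$, which is $Q_m$. Now pass to the limit. ∎

**Proof of Theorem B.** For a simplex $x\in X(J)$, let $P_x$ be the simplicial space whose $I$-simplices form the fibre of $X(I*J)\to X(J)$ over $x$. For fixed $I$, the augmented simplicial space $X(I*-)\to X(I)$ has an extra degeneracy. Therefore
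$$X\simeq\operatorname*{colim}_{x\in(\Delta_{/X})^{\rm op}}P_x .$$
By the 2-Segal condition, $P_x\simeq P_{/B}$, where $B$ is the long edge of $x$. The map $P_x\to X$ is the kernel functor followed by $P\to X$. Each $P_x$ has a terminal object, so $|X|$ is the colimit of the constant diagram at a point over the same category.

Put $\mathcal F=\operatorname{Fun}^{\rm ex}(\mathcal E,\mathcal E')^\simeq$. The map $\operatorname{Map}(|X|,\mathcal F)\to\operatorname{Map}(X,X')$ of the theorem is thus the limit over $x$ of the maps
$$\mathcal F\to\operatorname{Map}(P_x,X').$$
By Lemma 6.2, the target is a union of components of $\operatorname{Map}(P_{/B},\mathcal E')$, and the map is $\Psi\mapsto\Psi\kappa_B$. By Lemma 6.1, this is an inclusion of components.

The limit is therefore also an inclusion of components. Its image consists of the maps $\varphi$ whose restriction to each $P_x$ comes from an exact functor. Every $P_x\to X$ factors through $P$, which is itself one of the $P_x$. So $\varphi$ lies in the image exactly when the induced functor $P\to P'\subset\mathcal E'$ has the form $\Psi e$ with $\Psi$ exact.

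If this holds, then $\varphi$ preserves complementary pairs, since these are the pairs with $V\simeq V/A\times V/A'$.

Conversely, suppose that $\varphi$ preserves complementary pairs. By Lemma 6.1, the induced functor is $\Psi e$ with $\Psi$ additive, and $\Psi$ preserves deflations. For a deflation $D\to B$, Lemma 3.1 shows that $\Psi$ preserves the pullback $D\times_BD$. It also preserves the kernel of $D\times_BD\to D$, which is the projection onto a direct summand. Hence it preserves the kernel of $D\to B$, and $\Psi$ is exact. This proves the first assertion.

Finally, $\varphi$ is an equivalence if and only if $\Psi$ is an equivalence of exact ∞-categories. One direction holds because $P_n=X_{n+1}$. For the other, Lemma 6.1 shows that the exact functors attached to $\varphi$ and $\varphi^{-1}$ are mutually inverse. This gives the formula for automorphisms, and also **the uniqueness in Theorem A**. ∎

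**Corollary 6.3.** *Let $X$ satisfy the conditions of Theorem A, with exact ∞-category $\mathcal E$.*

1. *$\mathcal E$ is an ordinary Quillen exact category if and only if $X_1$ is a 1-type.*
2. *$\mathcal E$ is stable, with all fibre sequences exact, if and only if every object is both a subobject and a quotient of $0$.*
3. *$\mathcal E$ is abelian, with its usual exact sequences, if and only if $X_1$ is a 1-type and the following holds. Any two subobjects $A,A'$ of an object lie between subobjects $N\subset M$ such that $A/N$ and $A'/N$ are complementary in $M/N$.*

*Proof.* (1) The space $\operatorname{Map}(A,B)$ is a retract of $\operatorname{Aut}(A\oplus B)$. So all mapping spaces are discrete exactly when all automorphism spaces are.

(2) The condition says that $\mathcal E$ is closed under $\Sigma$ and $\Omega$ in its stable hull. It is already closed under extensions.

(3) In an abelian category, take the intersection and the sum. Conversely, every morphism of $\mathcal E$ has the form $A\rightarrowtail V\twoheadrightarrow V/A'$, by way of its graph. The condition rewrites it as
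$$A\twoheadrightarrow A/N\cong M/A'\rightarrowtail V/A' .$$
So kernels and cokernels exist, coimages agree with images, and every monomorphism is an inflation. ∎

## 7. The Gálvez–Kock–Tonks conjecture

A 2-Segal space is *complete* if $s_0\colon X_0\to X_1$ is an inclusion of components. A map in $\Delta$ is *active* if it preserves both endpoints. A simplicial map is *culf* if its naturality squares for active maps are cartesian. For an edge $f$, write $(X_m)_f$ for the fibre over $f$ of the long-edge map $X_m\to X_1$.

We use the following definitions and results of [GKT3], for complete 2-Segal spaces $X$.

* **(I1)** The *interval* $\mathcal I(f)$ is the simplicial space $[n]\mapsto(X_{n+2})_f$. It has a distinguished edge $\varpi$, obtained from $f$ by doubling both vertices. There is a culf map $\mathcal I(f)\to X$ sending $\varpi$ to $f$. An *interval* is a pair $(A,\varpi)$ of this form. For such a pair, $\mathcal I(\varpi)\to A$ is an equivalence.
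* **(I2)** For an interval $A$, composition gives an equivalence $\operatorname{Map}_{\Delta^1/}(A,\mathcal I(f))\simeq\operatorname{Map}_{\Delta^1/}(A,X)$. Every simplex $x$ factors, functorially in $x\in\Delta_{/X}$, as $\Delta^n\to\mathcal I(x)\to X$, where $\mathcal I(x)$ is the interval of its long edge.
* **(I3)** $U_n$ is the space of pairs $(A,\sigma\in A_n)$ such that $A$, with the long edge of $\sigma$, is an interval. Active maps act by restricting $\sigma$. The simplicial space $U$ is a complete 2-Segal space in a larger universe, and every $X$ admits a culf map to $U$.

**Lemma 7.1.** *For every interval $(A,\varpi)$, the space $\operatorname{Map}^{\rm culf}(A,U)$ is contractible.*

*Proof.* Let $X$ be a complete 2-Segal space. Let $g\colon A\to X$ send $\varpi$ to $f$, and let $g'\colon A\to\mathcal I(f)$ be its lift from (I2). If $g'$ is an equivalence, then $g$ is culf. If $g$ is culf, it induces an equivalence $A\simeq\mathcal I(\varpi)\to\mathcal I(f)$, and this equivalence is $g'$. Therefore $\operatorname{Map}^{\rm culf}(A,X)$ is the fibre over $(A,\varpi)$ of the map $f\mapsto\mathcal I(f)$ from $X_1$ to the space of intervals.

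Now take $X=U$. By (I3), the fibre of $U_m\to U_1$ over $(B,\varpi)$ is $(B_m)_\varpi$. This identification is natural in $(B,\varpi)$ and in active maps. The interval of an edge, with its distinguished edge, is built using active maps only. So the interval of the edge $(B,\varpi)$ of $U$ is naturally equivalent to the interval of $\varpi$ in $B$, which is $B$ by (I1).

Thus $\mathcal I\colon U_1\to U_1$ is equivalent to the identity, and its fibres are contractible. ∎

**Proof of Theorem C.** The maps $\mathcal I(x)\to X$ are culf. By pullback cancellation, so are the transition maps between the $\mathcal I(x)$. The functorial factorization in (I2) therefore gives restriction maps
$$\operatorname{Map}^{\rm culf}(X,U)\to\lim_{x\colon\Delta^n\to X}\operatorname{Map}^{\rm culf}(\mathcal I(x),U)\to\lim_{x\colon\Delta^n\to X}\operatorname{Map}(\Delta^n,U)\simeq\operatorname{Map}(X,U).$$
The composite is the inclusion of the components of culf maps. The middle term is a limit of contractible spaces by Lemma 7.1, so it is contractible. A null-homotopic inclusion of components has empty or contractible source. By (I3), the source is not empty. ∎

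## References

* [Bar] C. Barwick, *On exact ∞-categories and the Theorem of the Heart*, Compos. Math. 151 (2015).
* [BOORS1] J. Bergner, A. Osorno, V. Ozornova, M. Rovelli, C. Scheimbauer, *2-Segal objects and the Waldhausen construction*, Algebr. Geom. Topol. 21 (2021); arXiv:1809.10924.
* [BOORS2] The same authors, *Comparison of Waldhausen constructions*, Ann. K-Theory 6 (2021).
* [BSZ] J. Bergner, B. Shapiro, I. Zakharevich, *Recognizing CGW categories among pointed stable double Segal spaces*, arXiv:2607.12327.
* [DK] T. Dyckerhoff, M. Kapranov, *Higher Segal Spaces*, Lecture Notes in Math. 2244 (2019).
* [FGKPW] M. Feller, R. Garner, J. Kock, M. Proulx, M. Weber, *Every 2-Segal space is unital*, Commun. Contemp. Math. 23 (2021).
* [For] W. Forero, *The Gálvez–Kock–Tonks conjecture for locally discrete decomposition spaces*, Commun. Contemp. Math. 26 (2024).
* [GKT1] I. Gálvez-Carrillo, J. Kock, A. Tonks, *Decomposition spaces, incidence algebras and Möbius inversion I: basic theory*, Adv. Math. 331 (2018).
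* [GKT3] The same authors, *Decomposition spaces, incidence algebras and Möbius inversion III: the decomposition space of Möbius intervals*, Adv. Math. 334 (2018).
* [Hau] R. Haugseng, *On (co)ends in ∞-categories*, J. Pure Appl. Algebra 226 (2022).
* [HR] P. Hilton, D. Rees, *Natural maps of extension functors and a theorem of R. G. Swan*, Proc. Cambridge Philos. Soc. 57 (1961).
* [Kle] J. Klemenc, *The stable hull of an exact ∞-category*, Homology Homotopy Appl. 24 (2022).
* [KM] J. Kock, T. J. Mikhail, *Abacus bicomodule configurations and the Bergner–Osorno–Ozornova–Rovelli–Scheimbauer equivalence*, arXiv:2501.16491.
* [Ret] V. Retakh, *Homotopy properties of categories of extensions*, Russian Math. Surveys 41 (1986).
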